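\documentclass[12pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\KK}{\mathit{K3}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Pin}{\mathrm{Pin}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\DiffSpin}{\mathrm{Diff}^{\mathrm{Spin}}}
\newcommand{\sw}{\mathit{sw}}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}

\title{The Dehn twist on $\KK\#\KK$ and Furuta's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

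\begin{document}
\maketitle

\begin{abstract}
Kronheimer and Mrowka showed that the Dehn twist along the neck of
$\KK\#\KK$ is not smoothly isotopic to the identity. We give a short
proof which needs no gluing theorem and no computation of a
Seiberg-Witten or Bauer-Furuta invariant. An isotopy would turn two
commuting involutions of a quartic surface into a spin family over the
torus, and Furuta's $K$-theory argument rules this family out.
\end{abstract}

\section{Introduction}

Let $\alpha:[0,1]\to\SO(4)$ be a smooth loop which is equal to $1$ near
the endpoints and is \emph{essential}, meaning that it is not
null-homotopic. The diffeomorphism $(t,s)\mapsto(t,\alpha_t s)$ of
$[0,1]\times S^3$ can be placed in the neck of a connected sum of
$4$-manifolds and extended by the identity. The result is the
\emph{Dehn twist} along the neck, and its isotopy class is independent
of $\alpha$. This note contains a new proof of the following theorem.

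\begin{theorem}[Kronheimer-Mrowka \cite{KM}]\label{thm:main}
The Dehn twist $\delta$ along the neck of $Z=\KK\#\KK$ is not smoothly
isotopic to the identity.
\end{theorem}

Topologically, $\delta$ is isotopic to the identity \cite{Quinn}, so it
is an exotic diffeomorphism, of the kind first found by Ruberman
\cite{Ruberman}. The proof in \cite{KM} evaluates the Bauer-Furuta
invariant of the mapping torus of $\delta$. It uses the value of the
invariant for a $\KK$ surface, a comparison of two framings of the Dirac
index bundle, an extension of Bauer's connected sum theorem \cite{Bauer}
to families, and the non-vanishing of $\eta^3$ in the third stable stem.
The theorem was later extended by J.~Lin \cite{JLin} to
$Z\#(S^2\times S^2)$ and by Konno \cite{Konno} to many other connected
sums, again by computing Bauer-Furuta invariants of families.

None of those four ingredients is needed here. From gauge theory we take
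only the existence of a $\Pin(2)$-equivariant finite-dimensional
approximation to the Seiberg-Witten map, which is also the starting
point of \cite{KM}. With the Thom isomorphism in $K$-theory, this gives
a restriction on the bundle $H^+$ of self-dual harmonic $2$-forms of a
family.

\begin{proposition}\label{prop:w2}
Let $E\to B$ be a spin family with fiber $\KK\#\KK$ over a closed,
connected, oriented surface. If $H^+\to B$ is orientable, then
$w_2(H^+)=0$.
\end{proposition}

If $\delta$ were isotopic to the identity, an elementary construction
would yield a spin family over $T^2$ with $w_1(H^+)=0$ and
$w_2(H^+)\neq0$, and this contradiction proves the theorem.

Both halves of the argument owe much to earlier work. The proof of
Proposition~\ref{prop:w2} is Furuta's proof of the $10/8$ inequality
\cite{Furuta}, phrased with characters as by Bryan \cite{Bryan} and
carried out over a base as by Baraglia \cite{Baraglia}. The families
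inequality of \cite[Theorem~1.3]{Baraglia} involves $H^+\otimes\C$,
which is trivial over an oriented surface. We use a complex structure on
$H^+$ itself, and so retain $w_2$. For families with fiber $\KK$, the
counterpart of the proposition is due to Baraglia and Konno \cite{BK},
who also applied it to families over $T^2$. That Furuta's method is
sensitive to the borderline case $\KK\#\KK$ goes back to \cite{FKM}, and
Tilton \cite{Tilton} has used equivariant $K$-theory to study a
different twist, at the boundary of the punctured $\KK\#\KK$. On the
geometric side, Y.~Lin \cite{YLin} showed that the boundary twist of a
punctured $\KK$ surface dies in the abelianized mapping class group, and
Lindblad \cite{Lindblad} wrote it as an explicit commutator using two
involutions of a quartic. Lemma~\ref{lem:commutator} below is Lindblad's
construction, and we include its proof. The use of the two spin lifts of
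$\delta$ comes from \cite{KM}. The contribution of this note is
Proposition~\ref{prop:w2} and the observation that, together with this
commutator, it implies Theorem~\ref{thm:main}.

\section{Spin families over the torus}\label{sec:families}

Let $Z$ be a closed, oriented, simply-connected spin $4$-manifold, and
regard its spin structure as a double cover of the bundle of oriented
frames. The derivative of an orientation-preserving diffeomorphism has
exactly two lifts to this cover. Diffeomorphisms equipped with a lift
form a group $\DiffSpin(Z)$, which is a two-sheeted covering group of
$\Diff^+(Z)$. A \emph{spin family} is a smooth fiber bundle $E\to B$
with a spin structure on its vertical tangent bundle. The mapping torus
of an element of $\DiffSpin(Z)$ is an example, and it is a trivial spin
family if the element lies in the identity component.

\begin{lemma}\label{lem:torus}
If the commutator of two elements of $\DiffSpin(Z)$ lies in the identity
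component, then there is a spin family over $T^2$ having these elements
as its monodromies around the two circle factors.
\end{lemma}

\begin{proof}
The two mapping tori define a spin family over $S^1\vee S^1$, and hence
over the complement of an open disk in $T^2$. Its monodromy around the
boundary is the commutator. So it is trivial there as a spin family, and
we can glue in $D^2\times Z$.
\end{proof}

The cohomology groups $H^2(E_b;\R)$ of the fibers of a family form a
flat bundle over $B$. A fiberwise metric splits it as $H^+\oplus H^-$,
where the intersection form is positive definite on $H^+$ and negative
definite on $H^-$. Any maximal positive-definite subbundle is a
complement to $H^-$, and is therefore isomorphic to $H^+$. In
particular, if the monodromy preserves a maximal positive-definite
subspace of $H^2(Z;\R)$, then $H^+$ is isomorphic to the flat bundle
defined by that subspace.

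\section{The Seiberg-Witten map in $K$-theory}\label{sec:K}

Let $G=\Pin(2)=S^1\cup jS^1\subset\Sp(1)$. This group acts on any
quaternionic vector bundle by scalar multiplication on the left. For a
real vector bundle $U$, we write $\tilde U$ for the same bundle with
$S^1$ acting trivially and $j$ acting as $-1$. We write $W_\infty$ for
the fiberwise one-point compactification of a vector bundle $W$, and
$\Th(W)$ for the Thom space.

Our one analytic input is the finite-dimensional approximation of
\cite{Furuta,BF}, in its version for families \cite{Szymik,BK}. The
following statement is the one given in \cite[Section~2]{Baraglia}.

\begin{theorem}\label{thm:approx}
Let $E\to B$ be a spin family over a compact manifold, whose fiber is a
closed, connected $4$-manifold with $b_1=0$ and signature $\sigma$. Then
there are quaternionic vector bundles $V^\pm$ over $B$ with
$\rank_\HH V^+-\rank_\HH V^-=-\sigma/16$, a trivial real vector bundle
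$U$, and a $G$-equivariant map over $B$,
\[
 \sw:W^+_\infty\to W^-_\infty,\qquad
 W^+=V^+\oplus\tilde U,\quad W^-=V^-\oplus\tilde H^+\oplus\tilde U,
\]
which preserves the sections at infinity and restricts to the inclusion
on $\tilde U_\infty$.
\end{theorem}

The last property reflects the fact that the equations are linear when
the spinor is zero.

We also use two standard facts about equivariant $K$-theory
\cite{Atiyah,Segal}. The first is the Thom isomorphism. For a complex
$G$-bundle $W\to B$, the group $\tilde K_G(\Th W)$ is a free
$K_G(B)$-module on one generator $u_W$, and the restriction of
$u_{W\oplus W'}$ to $\Th W$ is $e(W')\,u_W$. Here
$e(W')=\sum_i(-1)^i\Lambda^iW'$ is the Euler class, which is
multiplicative for direct sums. The second is that
$K_G(B)=K(B)\otimes R(G)$, because $G$ acts trivially on $B$.

The irreducible complex representations of $G$ are the trivial one, the
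sign representation $\epsilon$ of $G/S^1$, and the two-dimensional
representations $h_r$, for $r\geq1$, induced from the characters
$\zeta\mapsto\zeta^r$ of $S^1$. Their characters are as follows.
\[
\begin{array}{c|ccc}
 & 1 & \epsilon & h_r\\ \hline
 \zeta\in S^1 & 1 & 1 & \zeta^r+\zeta^{-r}\\
 j & 1 & -1 & 0
\end{array}
\]
The two rows define $K(B)$-linear ring homomorphisms
\[
 \res:K_G(B)\to K(B)[\zeta,\zeta^{-1}],\qquad \tr_j:K_G(B)\to K(B).
\]
If $\xi=p+q\epsilon+\sum_r p_rh_r$ with coefficients in $K(B)$, then the
constant term of $\res\xi$ is $p+q$, while $\tr_j\xi=p-q$. Therefore
\begin{equation}\label{eq:even}
 \res\xi=0\quad\Longrightarrow\quad \tr_j\xi\in 2K(B).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:w2}]
The fiber has $b^+=6$ and $\sigma=-32$. We apply
Theorem~\ref{thm:approx} and make each summand of $W^\pm$ into a complex
$G$-bundle. Quaternionic bundles over a surface are trivial, so $V^+$
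and $V^-$ have the form $B\times\HH^{n+2}$ and $B\times\HH^n$. With the
complex structure given by right multiplication by $i$, the
representation $\HH$ is $h_1$, and its Euler class is $2-h_1$. After
suspending $\sw$ by $\tilde\R$ if necessary, we may suppose that $U$ has
even rank and identify it with $B\times\C^m$. Finally, an orientable
bundle of rank $6$ over a surface is the sum of an oriented $2$-plane
bundle and a trivial bundle. Thus $H^+\cong L\oplus\C^2$ for a complex
line bundle $L$, and $w_2(H^+)$ is the reduction of $c_1(L)$ mod $2$.

The map $\sw$ induces a map of Thom spaces, and
$\sw^*u_{W^-}=\xi\,u_{W^+}$ for some $\xi\in K_G(B)$. Restrict this
equation to $\Th\tilde U$, where $\sw$ is the inclusion. Comparing
coefficients of $u_{\tilde U}$ gives
$\xi\,e(V^+)=e(V^-)\,e(\tilde H^+)$, that is,
\begin{equation}\label{eq:degree}
 \xi\,(2-h_1)^{n+2}=(2-h_1)^n(1-\epsilon)^2(1-\epsilon L).
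\end{equation}

Apply $\res$ to \eqref{eq:degree}. The right-hand side becomes zero. The
Laurent polynomial $2-\zeta-\zeta^{-1}$ is not a zero divisor, because
its leading coefficient is a unit. So $\res\xi=0$, and by
\eqref{eq:even} we have $\tr_j\xi=2p$ for some $p\in K(B)$. Now apply
$\tr_j$ to \eqref{eq:degree}, to obtain
\[
 2^{n+3}\,p=2^{n+2}\,(1+L).
\]
Taking first Chern classes in $H^2(B;\Z)=\Z$, we find that
$c_1(L)=2c_1(p)$. Hence $w_2(H^+)=0$.
\end{proof}

\section{Two involutions of a quartic}\label{sec:quartic}

As our $\KK$ surface we take
\[
 X=\{\,[z:w:u:v]\in\mathbb{CP}^3 \mid z^4+w^4+u^4=v^4\,\}.
\]
Let $f:X\to X$ be complex conjugation, and let $g:X\to X$ change the
sign of $z$. These involutions commute, preserve the orientation, and
fix the point $o=[0:0:1:1]$. In the affine chart $v=1$, the functions
$(z,w)$ are coordinates on $X$ near $o$, and in these coordinates
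\[
 f(z,w)=(\bar z,\bar w),\qquad g(z,w)=(-z,w).
\]
So near $o$ the involutions are linear maps of $\C^2=\R^4$, with
matrices
\[
 a_0=\diag(1,-1,1,-1),\qquad b_0=\diag(-1,-1,1,1).
\]
Both matrices fix the third axis, and on the complementary $\R^3$ they
are half-turns about perpendicular axes. Their lifts to
$\Spin(3)=\Sp(1)$ are orthogonal imaginary quaternions. Therefore
\emph{the lifts of $a_0$ and $b_0$ to $\Spin(4)$ anticommute}.

Let $\omega$ be the Fubini-Study form on $X$, so that
$f^*\omega=-\omega$ and $g^*\omega=\omega$. A holomorphic $2$-form on
$X$ is determined by its value at $o$; let $\Omega$ be the one whose
value is $dz\wedge dw$. The forms $\overline{f^*\Omega}$ and
$-g^*\Omega$ are holomorphic and have this same value, so
$f^*\Omega=\bar\Omega$ and $g^*\Omega=-\Omega$. The classes of $\omega$,
$\operatorname{Re}\Omega$ and $\operatorname{Im}\Omega$ are a basis for
a maximal positive-definite subspace $P\subset H^2(X;\R)$, and in this
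basis
\begin{equation}\label{eq:action}
 f^*|_P=\diag(-1,1,-1),\qquad g^*|_P=\diag(1,-1,-1).
\end{equation}

\section{The twist as a commutator}\label{sec:sum}

Remove from $X$ a small open ball centered at $o$ in the coordinates
$(z,w)$, and let $X_1$ and $X_2$ be two copies of what remains. Each
boundary is identified with $S^3$ by the coordinates. Then
\[
 Z=X_1\cup\bigl([0,1]\times S^3\bigr)\cup X_2,
\]
where $\{0\}\times S^3$ is attached to $\partial X_1$ by the identity,
$\{1\}\times S^3$ is attached to $\partial X_2$ by a reflection $\rho$,
and the collars are radial. (By the disk theorem, the choice of balls
does not affect Theorem~\ref{thm:main}.)

For an essential loop $\alpha$ and $i=1,2$, let
$\delta_i(\alpha)\in\DiffSpin(Z)$ be the lift of the Dehn twist which is
the identity over $X_i$. A homotopy of based loops gives a path of such
lifts, so the class $\delta_i\in\pi_0\DiffSpin(Z)$ of this element does
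not depend on $\alpha$.

\begin{lemma}\label{lem:lift}
If $\delta$ is isotopic to the identity, then $\delta_2=1$ in
$\pi_0\DiffSpin(Z)$.
\end{lemma}

\begin{proof}
Take $\alpha$ to be a full turn in the first two coordinates of $\R^4$,
and let $s\in S^3$ be a point that it fixes. The twist $\delta$ fixes
the arc $[0,1]\times\{s\}$, and along this arc its derivative rotates a
frame through one full turn. A lift which is the identity over one end
of the arc is therefore the deck transformation over the other end. So
$\delta_1(\alpha)$ and $\delta_2(\alpha)$ are distinct, and they are the
two lifts of $\delta$. Lifting an isotopy from the identity to $\delta$,
we see that $\delta_1=1$ or $\delta_2=1$.

There is an orientation-preserving diffeomorphism of $Z$ which exchanges
$X_1$ and $X_2$ and acts on the neck by $(t,s)\mapsto(1-t,\rho s)$.
Either of its lifts conjugates $\delta_1(\alpha)$ to
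$\delta_2(\alpha')$, where $\alpha'$ is the essential loop
$\rho\,\alpha_{1-t}\,\rho$. So $\delta_1$ and $\delta_2$ are conjugate,
and both are trivial.
\end{proof}

Choose smooth paths $a_t$ and $b_t$ in $\SO(4)$, constant near the
endpoints, which start at the matrices $a_0$ and $b_0$ of
Section~\ref{sec:quartic} and end at $a_1=b_1=1$. Define a
diffeomorphism $\hat f$ of $Z$ to be $f$ on $X_1$, the map
$(t,s)\mapsto(t,a_ts)$ on the neck, and the identity on $X_2$. Define
$\hat g$ in the same way from $g$ and $b_t$. We regard both as elements
of $\DiffSpin(Z)$, using the lifts which are the identity over $X_2$.

\begin{lemma}[cf.~\cite{Lindblad}]\label{lem:commutator}
The commutator $[\hat f,\hat g]$ represents $\delta_2$.
\end{lemma}

\begin{proof}
Since $f$ and $g$ commute, the diffeomorphism underlying the commutator
is the identity outside the neck. On the neck it is
$(t,s)\mapsto(t,\alpha_ts)$, where $\alpha_t=[a_t,b_t]$. Lift $a_t$ and
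$b_t$ to paths in $\Spin(4)$ ending at $1$. The commutator of the lifts
is a lift of $\alpha$ which ends at $1$ and starts at $-1$, because the
lifts of $a_0$ and $b_0$ anticommute. So $\alpha$ is essential. As an
element of $\DiffSpin(Z)$, the commutator is the identity over $X_2$,
and it is therefore $\delta_2(\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\delta$ is isotopic to the identity. By
Lemmas~\ref{lem:lift} and~\ref{lem:commutator}, the commutator
$[\hat f,\hat g]$ lies in the identity component of $\DiffSpin(Z)$.
Lemma~\ref{lem:torus} then provides a spin family over $T^2$ with fiber
$Z$ and monodromies $\hat f$ and $\hat g$.

On $H^2(Z;\R)=H^2(X;\R)\oplus H^2(X;\R)$ the monodromies act as
$f^*\oplus1$ and $g^*\oplus1$, so they preserve the maximal
positive-definite subspace $P\oplus P$. From \eqref{eq:action} we read
off
\[
 H^+\cong\lambda_1\oplus\lambda_2\oplus(\lambda_1\otimes\lambda_2)
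 \oplus\R^3,
\]
where $\lambda_1$ and $\lambda_2$ are the pull-backs of the M\"obius
bundle from the two circle factors. The classes $x=w_1(\lambda_1)$ and
$y=w_1(\lambda_2)$ satisfy $x^2=y^2=0$ and $xy\ne0$, and the total
Stiefel-Whitney class is
\[
 w(H^+)=(1+x)(1+y)(1+x+y)=1+xy.
\]
So $H^+$ is orientable and $w_2(H^+)\neq0$, contrary to
Proposition~\ref{prop:w2}.
\end{proof}

\section{Further remarks}

\paragraph{Other signatures.}
The proof of Proposition~\ref{prop:w2} works for any fiber with $b_1=0$,
$\sigma=-16k<0$ and $b^+\leq2k+2$. Add trivial lines to $H^+$ to bring
its rank up to $2k+2$, and compose $\sw$ with the inclusion. Equation
\eqref{eq:degree} becomes
\[
 \xi\,(2-h_1)^{n+k}=(2-h_1)^n(1-\epsilon)^k(1-\epsilon L),
\]
and the powers of $2$ cancel as before.

\paragraph{The spin condition.}
In this general form the proposition fails without a spin structure on
the family. The flat $\KK$ bundle over $T^2$ with monodromies $f$ and
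$g$ has $w_2(H^+)=xy$, by \eqref{eq:action}. This is the reason for
keeping track of lifts in Section~\ref{sec:sum}.

\paragraph{Homotopy $\KK$ surfaces.}
It is remarked in \cite{KM} that the original proof applies also to sums
of homotopy $\KK$ surfaces. Proposition~\ref{prop:w2} holds for these
manifolds too, but our construction of the family uses symmetries of the
standard $\KK$ surface. We therefore make no claim to recover that
extension, or those of \cite{JLin,Konno}.

\end{document}
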